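\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\calL}{\mathcal L}

\begin{document}

\title{Vortex atmospheres and a running minimum:\\ a short proof of the topological classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Jeong and Sim [arXiv:2512.10412] classified the body of fluid that accompanies a Steiner symmetric traveling vortex with a simply connected core. It is an oval for a 2D dipole, and a spheroid, a revolved lemniscate or a torus for a 3D ring. We prove the full classification by one short argument covering both dimensions and all the shapes. The argument rests on a formula that is valid for any number of core components: the accompanying fluid is the set where the relative stream function exceeds its running minimum along the radial axis.
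\end{abstract}

\maketitle

\section{Introduction}

A vortex dipole or ring that moves steadily through an ideal fluid usually takes some irrotational fluid with it. The rotational fluid is the \textbf{vortex core}, the irrotational fluid that keeps up with it is the \textbf{vortex atmosphere}, and together they make up the \textbf{vortex domain}. Reynolds \cite{Rey} described this effect in 1876. In 1919, Hicks \cite{Hicks} found that the domain of a thin ring has one of three shapes, according to whether the fluid at the center is faster than the ring, equally fast, or slower.

\medskip
Choi, Jeong and Sim \cite{CJS} defined the vortex domain rigorously and proved Hicks's trichotomy for all Steiner symmetric rings with a simply connected cross-section. For dipoles they showed that only the oval occurs. Their proof of these results \cite[Theorems 4.1 and 4.5]{CJS} treats dipoles, rings with a fast center and rings with a slow center in turn. It passes through four lemmas and sixteen claims, which follow escaping streamlines and determine the signs of second derivatives of Green's potentials. It also imports an estimate for the center speed of a dipole. We are not aware of another proof.

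\medskip
This paper gives a shorter proof of the same theorems, using no result of \cite{CJS}. It is arranged as follows.

\begin{itemize}
\item \textbf{Section~\ref{sec:setting}}: Common notation for dipoles and rings. Existence and uniqueness of the vortex domain (Proposition~\ref{prop:exist}).
\item \textbf{Section~\ref{sec:steiner}}: A formula for the domain of any Steiner symmetric vortex (Theorem~\ref{thm:formula}). The center speed of a dipole (Proposition~\ref{prop:center}).
\item \textbf{Section~\ref{sec:class}}: The classification (Theorem~\ref{thm:main}). As a by-product, the criterion of \cite{CJS} for an empty atmosphere (Corollary~\ref{cor:sad}).
\item \textbf{Section~\ref{sec:open}}: A question on disconnected cores.
\end{itemize}

\subsection{Main ideas and their sources}

Let $z$ be the direction of travel, $r$ the distance from the axis, and $\Psi$ the stream function in the moving frame. We show that, off the axis, the vortex domain is
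\begin{equation}\label{eq:intro}
\Big\{(z,r):\ \Psi(z,r)>\min_{0\le s\le r}\Psi(0,s)\Big\}.
\end{equation}
The main observation is that the lowest point of a bounded orbit lies on one of the two coordinate axes, so no streamline has to be constructed. On the boundary of each component of \eqref{eq:intro} the function $\Psi$ is constant. By the maximum principle each component contains vorticity, and a connected core leaves room for only one. The center speed enters only at the end, when we look at the lower tip of that component. For dipoles it is estimated by one integration by parts.

\medskip
Several ingredients come from earlier work. The strict monotonicity of $\Psi$ in $|z|$, the use of a horizontal line as a barrier, and the role of the sign of $\partial_z^2\Psi(0,r)$ are in \cite{CJS}. The escape criteria in \cite[Lemmas 4.2 and 4.6]{CJS} are the precursors of one inclusion in \eqref{eq:intro}. Dividing the stream function by a power of $r$ is classical \cite{Wei,Ni}. Qin, Sim and Woo \cite[Lemma 2.3]{QSW} apply the layer-cake argument of Lemma~\ref{lem:steiner} on the axis of a Sadovskii vortex, and use the same quotient to describe its boundary. The center speed inequality goes back to \cite[Lemma 4.5]{CJSpatch}. Our proof starts from the same formula for the traveling speed, but replaces the analysis of the velocity induced by the mirror vortex with an identity of Rellich type. What we add is the formula \eqref{eq:intro}, its proof by the lowest point, and the deduction of the classification from it.

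\section{Setting and notation}\label{sec:setting}

\subsection{Dipole and ring}

We put $k=1$ for dipoles and $k=2$ for rings, so that the fluid fills $\R^{k+1}$. Let $\Pi=\{(z,r):r>0\}$. A function $\xi$ on $\Pi$ determines a vorticity as follows. If $k=1$, then $(z,r)=(x_1,x_2)$ and the vorticity is the odd extension of $\xi$. If $k=2$, then $(r,\theta,z)$ are cylindrical coordinates and the vorticity is $r\xi\,e_\theta$. We write $v$ for the velocity given by the Biot--Savart law, and $v^z,v^r$ for its components. The next two definitions are those of \cite[Section 2]{CJS} in this notation.

\begin{defn}
A nonnegative $\xi\in L^\infty(\Pi)$ is a \emph{traveling vortex} with speed $W>0$ if $\xi(z-Wt,r)$ solves the Euler equations and $\{\xi>0\}$ agrees, up to a null set, with a nonempty bounded open set $C\subset\Pi$. We call $C$ the \emph{core}.
\end{defn}

We use the standard properties of flows with bounded, compactly supported vorticity (see \cite{MB,DL}). The field $v$ is bounded, log-Lipschitz and divergence free. It belongs to $W^{1,p}_{\rm loc}$ for $p<\infty$ and tends to zero at infinity. The relative velocity $v-We_z$ generates a group $(X_t)_{t\in\R}$ of volume-preserving homeomorphisms of $\R^{k+1}$. By symmetry this group preserves the axis and acts on $\overline\Pi$, and the vorticity equation says that
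\begin{equation}\label{eq:transport}
\xi\circ X_t=\xi\quad\text{a.e., for each }t\in\R.
\end{equation}
Orbits and invariance always refer to this group.

\subsection{Domain and atmosphere}

The flow map in the rest frame is $X_t+Wte_z$. Thus the fluid translates a set rigidly with the vortex exactly when that set is invariant.

\begin{defn}
A \emph{vortex domain} is a maximal bounded open invariant set $\Omega\subset\R^{k+1}$. The \emph{vortex atmosphere} is the part of $\Omega$ outside the support of the vorticity.
\end{defn}

\begin{prop}\label{prop:exist}
The set $K$ of points with bounded orbits is compact. Its interior $\Omega$ is the unique vortex domain, and $C\subset\Omega$.
\end{prop}

\begin{proof}
Choose $M$ so that $|v|\le W/2$ on $\{|x|\ge M\}$. There, particles satisfy $\dot z\le -W/2$ and have speed at most $3W/2$. An orbit that visits $\{z<-M\}$ or $\{z>M\}$ is therefore unbounded in forward or backward time. So a bounded orbit lies in $\{|z|\le M\}$, and it cannot remain in $\{|x|\ge M\}$ for a time longer than $4M/W$. Hence $K\subset\{|x|\le 7M\}$. The closure of $K$ is bounded and invariant, so it equals $K$. The interior of $K$ is invariant and contains every bounded open invariant set, so it is the unique vortex domain.

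By \eqref{eq:transport}, almost every point of $C$ is in $C$ at all rational times, and so belongs to $K$. Since $K$ is closed and $C$ is open, $C\subset\Omega$.
\end{proof}

The set $K$ is symmetric about the axis. Hence $\Omega\cap\Pi$ is the interior of $K\cap\Pi$ in $\Pi$.

\subsection{Stream function}

Let $\psi$ be the stream function vanishing on the axis, so that $(v^z,v^r)=r^{1-k}(\partial_r\psi,-\partial_z\psi)$. The relative stream function $\Psi=\psi-Wr^k/k$ is $C^1$ on $\overline\Pi$, vanishes on the axis, and is constant along orbits. It satisfies
\begin{equation}\label{eq:pde}
\calL\Psi:=\partial_z^2\Psi+r^{k-1}\partial_r\big(r^{1-k}\partial_r\Psi\big)=-r^{2k-2}\xi\quad\text{in }\Pi.
\end{equation}
Solutions of $\calL u=0$ in open subsets of $\Pi$ are smooth and obey two classical principles \cite[Theorem 3.5 and Lemma 3.4]{GT}.
\begin{itemize}
\item \emph{Strong maximum principle.} A solution that attains its maximum in a connected open set is constant there.
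\item \emph{Hopf's lemma.} If a solution near a closed disk is negative in the open disk and vanishes at a boundary point, then its outer normal derivative at that point is positive.
\end{itemize}

To work up to the axis we write
\begin{equation}\label{eq:phi}
\Psi=\frac{r^k}{k}(\varphi-W),\qquad \varphi(z,r):=k\int_0^1 v^z(z,sr)\,s^{k-1}\dd s .
\end{equation}
The function $\varphi$ is continuous on $\overline\Pi$, equals $k\psi/r^k$ in $\Pi$, and equals $v^z$ on the axis. It tends to zero at infinity by dominated convergence.

\section{Steiner symmetric vortices}\label{sec:steiner}

From now on $\xi$ is a traveling vortex with the \emph{Steiner symmetry}: for each $r>0$, the function $\xi(\cdot,r)$ is even and nonincreasing on $[0,\infty)$. In this section the core may be disconnected.

\subsection{Strict monotonicity}

\begin{lem}\label{lem:steiner}
For each $r\ge0$, the function $\varphi(\cdot,r)$ is positive, even, and strictly decreasing on $[0,\infty)$. Moreover, $\partial_z\varphi(z,r)<0$ for $z,r>0$.
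\end{lem}

\begin{proof}
Put $Q=s^2+r^2+r'^2-2rr'\cos\theta$. Then
\begin{equation}\label{eq:kernel}
\varphi(z,r)=\int_\Pi H(z-z',r,r')\,\xi(z',r')\dd z'\dd r',\qquad
H(s,r,r')=\frac{k\,r'^{\,2k-1}}{2\pi}\int_0^\pi\frac{\sin^k\theta}{Q^{(k+1)/2}}\dd\theta .
\end{equation}
For $r=0$ this is the Biot--Savart law on the axis. For $r>0$ it is the usual representation $\psi=\int_\Pi G_k\,\xi\, r'^{\,k-1}\dd z'\dd r'$, since the Green's functions are
\[
G_1=\frac1{4\pi}\log\frac{s^2+(r+r')^2}{s^2+(r-r')^2}=\frac{rr'}{2\pi}\int_0^\pi\frac{\sin\theta}{Q}\dd\theta
\]
and, after an integration by parts,
\[
G_2=\frac{rr'}{2\pi}\int_0^\pi\frac{\cos\theta}{Q^{1/2}}\dd\theta=\frac{(rr')^2}{2\pi}\int_0^\pi\frac{\sin^2\theta}{Q^{3/2}}\dd\theta .
\]
For $r'\ne r$, the kernel $H$ is smooth, positive, even in $s$, and strictly decreasing in $|s|$.

For $\tau>0$, the set $\{z':\xi(z',r')>\tau\}$ is a centered interval of half-length $b=b(r',\tau)\ge0$. We have $b>0$ on a set of pairs $(r',\tau)$ of positive measure. The layer-cake formula gives
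\[
\varphi(z,r)=\int_0^\infty\!\!\int_0^\infty g_{r',\tau}(z)\dd\tau\dd r',\qquad g_{r',\tau}(z)=\int_{z-b}^{z+b}H(s,r,r')\dd s .
\]
If $b>0$ and $r'\neq r$, then $g_{r',\tau}$ is positive and even, with derivative $H(z+b,r,r')-H(z-b,r,r')<0$ for $z>0$. This proves the first assertion. The second follows from Fatou's lemma applied to difference quotients, since $\varphi\in C^1(\Pi)$.
\end{proof}

\subsection{Formula for the vortex domain}

Define the continuous functions
\[
h(r):=\Psi(0,r),\qquad m(r):=\min_{0\le s\le r}h(s)\qquad(r\ge0),
\]
and note that $m\le h(0)=0$. By Lemma~\ref{lem:steiner}, for $r>0$ the function $\Psi(z,r)$ decreases strictly in $|z|$ from its maximum $h(r)$, and $v^r(z,r)$ has the sign of $z$.

\begin{thm}\label{thm:formula}
For every Steiner symmetric traveling vortex,
\[
\Omega\cap\Pi=\{(z,r)\in\Pi:\ \Psi(z,r)>m(r)\}.
\]
\end{thm}

\begin{proof}
Let $p=(z,r)\in K\cap\Pi$. The closure of its orbit in $\overline\Pi$ is compact and invariant. Let $q=(z_q,a)$ be a \emph{lowest point} of this closure, that is, a point with the least radial coordinate. If $a=0$, then $\Psi(q)=0=h(0)$. If $a>0$, then $v^r(q)=0$ because the orbit of $q$ never goes below $q$, and so $z_q=0$. In both cases
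\[
\Psi(p)=\Psi(q)=h(a)\ge m(r).
\]
If $p\in\Omega$, we apply this to a nearby point with the same $r$ and larger $|z|$, and obtain $\Psi(p)>m(r)$.

Conversely, suppose that $\Psi(p)>m(r)=h(a)$ with $a\in[0,r]$. Then $a\neq r$, so $p$ lies in the open set $E_a=\{r>a,\ \Psi>h(a)\}$. This set is invariant, because $\Psi$ is conserved and $\Psi\le h(a)$ on the line $\{r=a\}$. By \eqref{eq:phi}, at every point of $E_a$ we have
\[
\varphi>(a/r)^k\varphi(0,a)+\big(1-(a/r)^k\big)W\ge\min\{\varphi(0,a),W\}>0 .
\]
Since $\varphi$ vanishes at infinity, $E_a$ is bounded. Hence $p\in E_a\subset\Omega$.
\end{proof}

\subsection{Center speed of a dipole}

The only difference between dipoles and rings that matters here is the following inequality, stated as Proposition 3.5 in \cite{CJS}.

\begin{prop}\label{prop:center}
If $k=1$, then $v^z(0,0)>2W$.
\end{prop}

\begin{proof}
The flow preserves area in $\Pi$. By \eqref{eq:transport}, the integral $\int_\Pi (z\circ X_t)\,\xi$ does not depend on $t$, and differentiation at $t=0$ gives $\int_\Pi(v^z-W)\,\xi=0$. From $\xi=\partial_zv^r-\partial_rv^z$ and $\operatorname{div}v=0$ we get
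\[
(v^z-W)\,\xi=\partial_z\big[v^r(v^z-W)\big]+\tfrac12\,\partial_r\big[(v^r)^2-v^z(v^z-2W)\big].
\]
We have $v^r=0$ on the axis, and $v=O(|x|^{-2})$ because the total vorticity in $\R^2$ is zero. Integrating over large half-disks yields
\[
\int_\R v^z(z,0)\big(v^z(z,0)-2W\big)\dd z=0 .
\]
By Lemma~\ref{lem:steiner}, $0<v^z(z,0)<v^z(0,0)$ for $z\ne0$. If $v^z(0,0)\le 2W$, the integral would be negative.
\end{proof}

\begin{rmk}
The results \cite[Theorems 3.4, 3.6, 3.7]{CJS} on particular types of domain follow at once. If $v^z(0,0)>W$, then $\Psi>0\ge m$ in $\Pi$ near the origin. As $K$ is closed, $\Omega$ contains a ball about the origin. This applies to every Steiner symmetric dipole, and to Hill's vortex, for which $v^z(0,0)=5W/2$. If $v^z(0,0)<W$, then $h$ decreases near $0$. There $h=m$, so $\Omega$ stays away from the axis. This applies to the thin Steiner symmetric rings of Friedman and Turkington \cite{FT}, which are the examples chosen in \cite{CJS}. Along that family $\int_{\R^3}\xi\le1$, the core shrinks to the point $(0,\sqrt2)$, and $W\to\infty$. By \eqref{eq:kernel}, $v^z(0,0)\le\frac12\int_\Pi\xi\dd z\dd r$ stays bounded.
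\end{rmk}

\section{Vortices with connected core}\label{sec:class}

\subsection{Classification}

The next theorem contains \cite[Theorem 4.1]{CJS} for $k=1$ and \cite[Theorem 4.5]{CJS} for $k=2$.

\begin{thm}\label{thm:main}
Let $\xi$ be a Steiner symmetric vortex dipole or vortex ring with speed $W>0$, whose core $C\subset\Pi$ is connected. Then there are constants $0\le L<R<\infty$ and a function $l\in C([L,R])\cap C^1((L,R))$, with $l>0$ on $(L,R)$ and $l(R)=0$, such that
\begin{equation}\label{eq:main}
\Omega\cap\Pi=\{r>L,\ \Psi>\gamma\}=\{L<r<R,\ |z|<l(r)\},\qquad\gamma:=\Psi(0,L).
\end{equation}
In particular, $\Omega\cap\Pi$ is Steiner symmetric and simply connected. Its shape is decided by the center speed.

\smallskip
{\rm\textbf{[Case I]}} If $v^z(0,0)\ge W$, then $L=\gamma=0$, so that $\Omega\cap\Pi=\{\Psi>0\}$. We have $l(0)>0$ if $v^z(0,0)>W$ (oval or spheroid), and $l(0)=0$ if $v^z(0,0)=W$ (revolved lemniscate).

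\smallskip
{\rm\textbf{[Case II]}} If $v^z(0,0)<W$, then $L>0$, $\gamma<0$ and $l(L)=0$ (torus), and $\Omega\cap\Pi\supsetneq\{\Psi>0\}$. The function $v^z(0,\cdot)$ is strictly increasing on $[0,L]$, and $v^z(0,L)=W$.

\smallskip
Every dipole belongs to {\rm[Case I]}, with $l(0)>0$.
\end{thm}

\begin{proof}
\textbf{Step I. There is only one component.}
By Theorem~\ref{thm:formula}, the projection of $\Omega\cap\Pi$ to the $r$-axis is $J=\{r>0:h(r)>m(r)\}$. This set is open, bounded and nonempty. Let $(L,R)$ be any component of $J$, so that $h=m$ at $L$ and at $R$. Put $\gamma=h(L)$. For $r\in(L,R)$, a minimum point of $h$ on $[0,r]$ cannot belong to $J$, so it lies in $[0,L]$. Therefore
\begin{equation}\label{eq:flat}
m=\gamma\ \text{ on }[L,R],\qquad h(L)=h(R)=\gamma .
\end{equation}
The part of $\Omega\cap\Pi$ over $(L,R)$ is thus $E=\{L<r<R,\ \Psi>\gamma\}$. It is bounded and open. It is connected, being a union of horizontal segments centered on $\{0\}\times(L,R)$. By \eqref{eq:flat}, $\Psi=\gamma$ on $\partial E$. So $\Psi$ is nonconstant in $E$ and attains its maximum there. By \eqref{eq:pde} and the strong maximum principle, $E$ meets $C$.

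Hence every component of $J$ meets the projection of $C$. That projection is an interval, and it lies in $J$ because $C\subset\Omega$. We conclude that $J=(L,R)$ and $\Omega\cap\Pi=E$. For $r\ge R$ we have $\Psi(z,r)\le h(r)=m(r)\le\gamma$, which gives the first equality in \eqref{eq:main}.

\medskip
\noindent\textbf{Step II. The boundary curve.}
For $r\in(L,R)$, the horizontal section of $E$ is $(-l(r),l(r))$, where $l(r)$ is the unique positive solution of $\Psi(l(r),r)=\gamma$. The function $l$ is bounded. It is $C^1$ by Lemma~\ref{lem:steiner} and the implicit function theorem. This gives the second equality in \eqref{eq:main}, and $(z,r)\mapsto(z/l(r),r)$ is a homeomorphism from $E$ onto a rectangle.

If $e\in\{L,R\}$ is positive, every limit value $\lambda$ of $l$ at $e$ satisfies $\Psi(\lambda,e)=\gamma=h(e)$, so $\lambda=0$. Thus $l$ extends continuously to $e$ with $l(e)=0$.

\medskip
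\noindent\textbf{Step III. The lower tip.}
Suppose first that $L=0$. Then $\gamma=0$, and $\varphi(l(r),r)=W$ by \eqref{eq:phi}. Every limit value $\lambda\ge0$ of $l$ at $0$ therefore solves $v^z(\lambda,0)=W$. By Lemma~\ref{lem:steiner}, $v^z(\cdot,0)$ is strictly decreasing on $[0,\infty)$. So $\lambda$ is unique, $l$ extends continuously to $0$, and
\[
v^z(0,0)\ge W,\quad\text{with equality if and only if }l(0)=0 .
\]

Suppose next that $L>0$. By \eqref{eq:flat}, $L$ is an interior minimum point of $h$ on $[0,R]$. Since $h'(r)=r^{k-1}(v^z(0,r)-W)$, we get $v^z(0,L)=W$. The strip $\{0<r<L\}$ does not meet $C$, so $\calL\Psi=0$ and $\calL(\partial_z\Psi)=0$ there. The function $\partial_z\Psi$ is negative for $z>0$ and vanishes for $z=0$. Hopf's lemma gives $\partial_z^2\Psi(0,r)<0$, and hence
\begin{equation}\label{eq:hopf}
\partial_rv^z(0,r)=-r^{1-k}\,\partial_z^2\Psi(0,r)>0
\end{equation}
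for $0<r<L$. It follows that
\[
v^z(0,0)<W,\qquad h'<0\ \text{ on }(0,L),\qquad \gamma=h(L)<0 .
\]
Since $m\le0$, we have $\{\Psi>0\}\subset\Omega\cap\Pi$. The inclusion is strict, because $h(r)<0$ for $r$ slightly larger than $L$.

Thus $L=0$ is exactly [Case I], and $L>0$ is exactly [Case II]. The assertion about dipoles follows from Proposition~\ref{prop:center}.
\end{proof}

\subsection{Empty atmosphere}

The lowest point also gives a short proof of \cite[Theorem 4.4]{CJS}.

\begin{cor}\label{cor:sad}
A dipole as in Theorem~\ref{thm:main} has an empty atmosphere if and only if it is a Sadovskii vortex, that is, the support $S$ of its vorticity contains a disk about the origin.
\end{cor}

\begin{proof}
The domain $\Omega$ contains such a disk, which proves necessity. Assume now that $S$ contains one. Then the projection of $C$ is an interval $(0,\rho)$, and by the Steiner symmetry $(0,a)$ is an interior point of $S$ for $0<a<\rho$. The proof of \eqref{eq:hopf} applies for $r>\rho$, and $v$ vanishes at infinity. So $v^z(0,r)<0$ for $r\ge\rho$.

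Let $p\in\Omega\cap\Pi$, and let $q$ be a lowest point of the closure of its orbit. Since $\Psi(q)=\Psi(p)>0$, we have $q=(0,a)$ with $a>0$. If $a\ge\rho$, the particle at $q$ would immediately enter $\{z<0\}$ and descend, which is impossible. Hence $q$ is interior to $S$, and the orbit of $p$ meets $S$. By \eqref{eq:transport}, $S$ is invariant, so $p\in S$. As $S$ is closed and symmetric about the axis, $\Omega\subset S$.
\end{proof}

\section{A remaining question}\label{sec:open}

The connectedness of the core was used in Theorem~\ref{thm:main} only to show that $J$ is an interval. In general, Step I shows that $\Omega\cap\Pi$ has at most as many components as $C$, and that they lie in disjoint horizontal strips. For the continuum of rings issuing from Hill's vortex, Qin and Zhan \cite{QZ} note that it is not known whether every core is simply connected. One may ask the weaker question whether $J$ is an interval for every ring on this continuum.

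\begin{thebibliography}{99}

\bibitem{CJS} K. Choi, I.-J. Jeong and Y.-J. Sim, \emph{Vortex atmospheres of traveling vortices: rigorous definition, existence, and topological classification}, arXiv:2512.10412 (2025).

\bibitem{CJSpatch} K. Choi, I.-J. Jeong and Y.-J. Sim, \emph{On existence of Sadovskii vortex patch: a touching pair of symmetric counter-rotating uniform vortices}, Ann. PDE (2025); arXiv:2406.11379.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{FT} A. Friedman and B. Turkington, \emph{Vortex rings: existence and asymptotic estimates}, Trans. Amer. Math. Soc. 268 (1981), 1--37.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Hicks} W. M. Hicks, \emph{The mass carried forward by a vortex}, Philos. Mag. (6) 38 (1919), 597--612.

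\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{Ni} W.-M. Ni, \emph{On the existence of global vortex rings}, J. Analyse Math. 37 (1980), 208--247.

\bibitem{QSW} G. Qin, Y.-J. Sim and K. Woo, \emph{Geometric rigidity of variational Sadovskii vortices}, arXiv:2612.16260 (2026).

\bibitem{QZ} G. Qin and W. Zhan, \emph{Global continuation of Norbury vortex rings}, arXiv:2611.39903 (2026).

\bibitem{Rey} O. Reynolds, \emph{On the resistance encountered by vortex rings, and the relation between the vortex rings and the stream-lines of a disc}, Nature 14 (1876), 477--479.

\bibitem{Wei} A. Weinstein, \emph{Generalized axially symmetric potential theory}, Bull. Amer. Math. Soc. 59 (1953), 20--38.

\end{thebibliography}

\end{document}
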